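# Non-attacking fillings and denominators for Sahi–Stokman–Venkateswaran polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saied expressed the metaplectic Macdonald (SSV) polynomials of type $GL_r$ as sums over alcove walks. We give a formula of Haglund–Haiman–Loehr type, valid for every metaplectic degree $n$. It is a sum over the non-attacking fillings in which the $j$-th occurrence of each letter lies in a row congruent to $j$ modulo $n$. It has $\prod_u(1+m(u))$ terms where the alcove walk formula has $\prod_u 2^{m(u)}$. We also give a bracketing rule that removes further denominators. The rule determines exactly the poles of the $GL_r$ quasi-polynomials in their torus parameters, and for $n=1$ it sharpens Knop's integrality theorem.

## 1. Results

### 1.1 Previous work

Sahi, Stokman and Venkateswaran introduced the polynomials $E_\mu^{(n)}$ in [SSV1]. Using the method of Ram and Yip [RY], Saied [S] expanded them, and their permuted-basement and symmetric versions, over alcove walks. For each basement his sum has $2^\ell$ terms and $\ell$ binomial denominators, where $\ell$ is the length of an affine permutation attached to $\mu$.

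Later, [SSV2] constructed quasi-polynomial generalizations with free torus parameters for all reduced root systems. Venkateswaran [V] found decomposition formulas in the limit $q\to\infty$. To my knowledge, alcove walks have remained the only combinatorial monomial expansion for $n>1$ and general $q$.

For $n=1$, the case of nonsymmetric Macdonald polynomials, more is known.

- Haglund, Haiman and Loehr [HHL] gave a formula over non-attacking fillings; see [A] for permuted basements.
- Lenart [Le] and Guo–Ram [GR] obtained such formulas by compressing alcove walks.
- Knop [K] showed that one binomial per box of $\mu$ clears all denominators; see also [Sa].
- Carré, Goncalves and Luque [CGL] study cancellation of poles along paths in the Yang–Baxter graph.

Theorem A below is new for $n>1$. Theorem B is new also for $n=1$.

### 1.2 The polynomials

Fix $r\ge2$ and $n\ge1$. Let $K$ be a field of characteristic zero containing a transcendental element $k$ and nonzero elements $G_a,z_a$ ($a\in\mathbb Z$) that depend only on $a \bmod n$. Assume $G_0=k$, and $G_aG_{-a}=1$ for $n\nmid a$. Put $t=k^2$, and let $q$ be an indeterminate over $K$.

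On $V=K(q)[x_1^{\pm1},\dots,x_r^{\pm1}]$, let $X_i$ be multiplication by $x_i^n$, and define

$$T_ix^\nu=G_d\,x^{s_i\nu}+(k-k^{-1})\frac{1-(X_{i+1}/X_i)^{\lfloor d/n\rfloor}}{1-X_i/X_{i+1}}\,x^\nu\qquad(1\le i<r,\ d=\nu_i-\nu_{i+1}),$$

$$\omega x^\nu=q^{-\nu_r}z_{\nu_r}^{-1}x^{(\nu_r,\nu_1,\dots,\nu_{r-1})},\qquad Y_i=T_{i-1}^{-1}\cdots T_1^{-1}\,\omega\,T_{r-1}\cdots T_i .$$

Extend every $\mu\in\mathbb Z^r$ to a sequence indexed by $\mathbb Z$ using the rule $\mu_{i+r}=\mu_i-n$. Set

$$\rho(i,a)=\#\{j\in\mathbb Z: j<i,\ \mu_j=a\},\qquad \xi(a)=\frac{q^az_a}{\prod_{j=1}^rG_{a-\mu_j}},\qquad y_i(\mu)=\frac{k}{\xi(\mu_i)\,t^{\rho(i,\mu_i)+1}}.$$

For $1\le i\le r$, the number $\rho(i,a)$ counts the $j\in\{1,\dots,r\}$ with $\mu_j\equiv a \pmod n$ such that either $\mu_j<a$, or $\mu_j=a$ and $j<i$. The function $\xi$ depends only on the multiset of residues of $\mu$, and $\xi(a+n)=q^n\xi(a)$.

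Let $E_\mu$ be the unique element of $V$ with $Y_iE_\mu=y_i(\mu)E_\mu$ for $1\le i\le r$ in which $x^\mu$ has coefficient $1$. Existence and uniqueness are reproved below. There are two main cases.

- If all $z_a=1$, then $y_i(\mu)$ is the eigenvalue $\gamma(n\epsilon_i;\mu)$ of [S], and $E_\mu$ is the SSV polynomial $E^{(n)}_\mu$.
- If $G_a=1$ for $n\nmid a$ and the $z_a$ are free, we get the $GL_r$ quasi-polynomials of [SSV2] in the variables $X_i$, with torus parameters $z_a$.

For $w\in S_r$ put $U_w=k^{-\ell(w)}T_w$, and put $U_i=k^{-1}T_i$. Since $E_{\mu+(n,\dots,n)}=X_1\cdots X_rE_\mu$, it suffices to state the results for $\mu\in\mathbb Z_{\ge0}^r$.

### 1.3 The fillings formula

The *cells* of $\mu$ are the pairs $(i,h)$ with $1\le i\le r$ and $0\le h\le\mu_i$. Here $i$ is the column and $h$ is the row. Cells with $h\ge1$ are *boxes*. For a box $u=(i,h)$ put $u^-=(i,h-1)$. The *reading order* runs through the rows from bottom to top, each from left to right.

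A *filling with basement* $w\in S_r$ is a map $\sigma$ from the cells to $\{1,\dots,r\}$ with $\sigma(i,0)=w(i)$. It is **$n$-admissible** if both of the following hold.

1. It is non-attacking: each row has distinct entries, and $\sigma(i,h)\ne\sigma(j,h-1)$ for $j>i$.
2. If a letter occurs in rows $0=h_0<h_1<h_2<\cdots$, then $h_j\equiv j\pmod n$ for all $j$.

For a box $u$, let $A_\sigma(u)$ be the set of letters that these rules allow in $u$, given the earlier cells. Explicitly, a letter is in $A_\sigma(u)$ if its last occurrence before $u$ weakly precedes $u^-$ and lies in a row congruent to that of $u^-$ modulo $n$.

For $u=(i,h)$ define

$$m(u)=\rho(i,h-1),\qquad \gamma(u)=t^{\rho(i,\mu_i)+1-m(u)}\,\frac{\xi(\mu_i)}{\xi(h-1)} .$$

The weight of an $n$-admissible filling is

$$\operatorname{wt}(\sigma)=\prod_{\text{boxes }u}t^{\#\{c\in A_\sigma(u):\,c<\sigma(u)\}}\;\phi_{\gamma(u)}\big(\sigma(u),\sigma(u^-)\big),$$

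where

$$\phi_\gamma(c,c')=\begin{cases}1&c=c',\\ (1-t)/(1-\gamma)&c<c',\\ t^{-1}\gamma(1-t)/(1-\gamma)&c>c'.\end{cases}$$

The *content* $\kappa(\sigma)\in\mathbb Z_{\ge0}^r$ records how many boxes contain each letter. Writing $\bar a\in\{0,\dots,n-1\}$ for the residue of $a$, put

$$g(\nu)=\prod_{i<j}k^{\lfloor(\nu_i-\nu_j)/n\rfloor}\prod_{i<j,\ \bar\nu_i<\bar\nu_j}G_{\nu_j-\nu_i},\qquad e(\mu)=\sum_{i<j,\ \mu_i<\mu_j}\Big\lceil\frac{\mu_j-\mu_i}{n}\Big\rceil,$$

with $i,j\in\{1,\dots,r\}$.

**Theorem A.** For all $\mu\in\mathbb Z_{\ge0}^r$ and $w\in S_r$,

$$U_wE_\mu=\frac1{t^{e(\mu)}g(\mu)}\sum_\sigma \operatorname{wt}(\sigma)\,g(\kappa(\sigma))\,x^{\kappa(\sigma)},$$

where $\sigma$ runs over the $n$-admissible fillings of $\mu$ with basement $w$. The sum has exactly $\prod_u(1+m(u))\le r^{|\mu|}$ terms. Saied's sum for the same polynomial has $\prod_u2^{m(u)}$ terms.

So the new sum is never longer, and for fixed degree its length is polynomial in $r$. For $\mu=(0,\dots,0,d)$ the two counts are $r^{\lceil d/n\rceil}$ and $2^{(r-1)\lceil d/n\rceil}$.

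The other formulas of [S] are shortened too. The symmetric SSV polynomial is $\sum_wt^{\ell(w)}U_wE_\mu$. Each $\gamma(u)$ has positive degree in $q$, so the limit $q\to0$ keeps only fillings whose columns weakly decrease upwards, and $q\to\infty$ keeps only those whose columns weakly increase. Also, an $n$-admissible filling is $n'$-admissible whenever $n'\mid n$. This lifts Saied's inclusion of supports to an inclusion of index sets.

**Example.** Take all $z_a=1$. For $n=3$ and $\mu=(0,0,1)$ there is one box, with $\gamma=q/(kG_1^3)$, and

$$E_\mu=x_3+\frac{1-t}{1-\gamma}\Big(\frac{x_2}{kG_1}+\frac{x_1}{k^2G_1^2}\Big).$$

This equals the four-term expression in the appendix of [S].

### 1.4 Denominators

Theorem A shows that $\prod_u(1-\gamma(u))$ clears the denominators of $E_\mu$, which is the metaplectic analogue of Knop's theorem. In general fewer factors suffice.

Call a box $(i,h)$ **essential** if there is an integer $j<i$ such that, among $\mu_j,\mu_{j+1},\dots,\mu_i$, the value $h-1$ occurs at least as often as the value $\mu_i$. Equivalently, read $h-1$ as "(" and $\mu_i$ as ")" in the extended sequence; the box is essential if position $i$ is matched. Put

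$$D_\mu=\prod_{u\text{ essential}}(1-\gamma(u)),\qquad D_\mu^{\circ}=\prod_{\substack{u=(i,h)\text{ essential}\\ \mu_i\not\equiv h-1\ (\mathrm{mod}\ n)}}(1-\gamma(u)).$$

**Theorem B.** Let $\mu\in\mathbb Z^r_{\ge0}$ and $w\in S_r$.

1. All coefficients of $D_\mu U_wE_\mu$ lie in $\mathbb Z[q^{\pm1},k^{\pm1},G_a,z_a^{\pm1}:a\in\mathbb Z]$.
2. Suppose $z_0,\dots,z_{n-1}$ are algebraically independent over $\mathbb Q(k,G)$. Then $D^\circ_\mu$ is exactly the least common denominator of the coefficients of $U_wE_\mu$ over $\mathbb Q(q,k,G)[z_0^{\pm1},\dots,z_{n-1}^{\pm1}]$.

For example, let $n=1$ and $\mu=(0,1,1,0,0,1)$. Knop's factor is $(1-qt^3)^2(1-qt^4)$, while $D_\mu=(1-qt^3)^2$. For $\mu=(0,d,\dots,d)$, Knop's product has $(r-1)d$ factors and $D_\mu$ has $d$.

Minimality is claimed only in the setting of part 2. The factors free of the $z_a$ can cancel further. For $n=1$ and $\mu=(0,2)$, the factor $1-qt$ of $D_\mu$ is not a pole.

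## 2. Hecke algebra preliminaries

By [SSV1] (see [S, §2.4]), for $z_a=1$ the operators above represent the double affine Hecke algebra. That is, the $T_i$ satisfy the braid relations and $(T_i-k)(T_i+k^{-1})=0$, and

$$T_iX_iT_i=X_{i+1},\qquad T_iX_j=X_jT_i\ \ (j\ne i,i+1),$$
$$\omega T_i=T_{i+1}\omega\ \ (i\le r-2),\qquad \omega^2T_{r-1}=T_1\omega^2,$$
$$\omega X_i=X_{i+1}\omega\ \ (i<r),\qquad \omega X_r=q^{-n}X_1\omega .$$

These relations persist for general $z_a$. Indeed, $\omega$ is replaced by $\omega Z_r$, where $Z_ix^\nu=z_{\nu_i}^{-1}x^\nu$. The operator $Z_r$ commutes with all $X_j$ and with $T_1,\dots,T_{r-2}$. Moreover $(\omega Z_r)^2=\omega^2Z_{r-1}Z_r$, and $Z_{r-1}Z_r$ commutes with $T_{r-1}$.

We use the following standard consequences of the relations, due to Cherednik, Knop and Sahi (see [K], [Sa], [GR]). The $Y_i$ commute, and:

**(I1)** If $v$ is a joint eigenvector with eigenvalues $y_1,\dots,y_r$ and $y_i\neq y_{i+1}$, then $\big(T_i+\frac{k^{-1}-k}{1-y_{i+1}/y_i}\big)v$ is zero or a joint eigenvector with $y_i$ and $y_{i+1}$ exchanged.

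**(I2)** The operator $\Phi=X_1\omega$ satisfies $Y_{i+1}\Phi=\Phi Y_i$ for $i<r$, and $Y_1\Phi=q^{-n}\Phi Y_r$.

Let $H$ be the affine Hecke algebra over $\mathbb Z[k^{\pm1}]$ generated by the $T_i$ and $X_i^{\pm1}$. It has the Bernstein basis $X^\beta T_w$, with $\beta\in\mathbb Z^r$ and $w\in S_r$. Put $\Pi=X_1T_1\cdots T_{r-1}$, and define $T_i$ for all $i \bmod r$ by $T_{i+1}=\Pi T_i\Pi^{-1}$. (This $T_0$ is not the $T_0$ of [S].) With these generators, $H$ is the Iwahori–Hecke algebra of the extended affine symmetric group $\widehat S_r$ [Lu].

The group $\widehat S_r$ acts on extended sequences by permuting positions. The reflection $s_i$ exchanges positions $i+dr$ and $i+1+dr$ for all $d$, and $(\pi\nu)_i=\nu_{i-1}$. Let $\operatorname{inv}\nu$ be the number of pairs $i<j$ with $\nu_i<\nu_j$, up to simultaneous translation by $r$. This is the least number of simple reflections needed to make $\nu$ weakly decreasing. Hence $\operatorname{inv}\mu$ is Saied's length $\ell$.

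Fix an $\widehat S_r$-orbit. It contains a unique $\lambda$ with $n>\lambda_1\ge\dots\ge\lambda_r\ge0$, whose stabilizer is a Young subgroup $S_\lambda\subseteq S_r$. We have $T_ix^\nu=G_dx^{s_i\nu}$ when $0\le d=\nu_i-\nu_{i+1}<n$. Therefore

$$X^\beta U_wx^\lambda=x^\nu\prod_{1\le i<j\le r,\ \bar\nu_i<\bar\nu_j}\frac{G_{\nu_j-\nu_i}}k,\qquad \nu=n\beta+w\lambda. \tag{1}$$

Comparing with the Bernstein basis shows that $Hx^\lambda$ is the module induced from the character $T_i\mapsto k$ of the Hecke algebra of $S_\lambda$. So it has the standard basis [D] of such a module: vectors $e_\nu$ indexed by the orbit, with $e_\lambda=x^\lambda$ and

$$\Pi e_\nu=e_{\pi\nu},\qquad T_ie_\nu=\begin{cases}e_{s_i\nu}&\nu_i>\nu_{i+1},\\ ke_\nu&\nu_i=\nu_{i+1},\\ e_{s_i\nu}+(k-k^{-1})e_\nu&\nu_i<\nu_{i+1}.\end{cases} \tag{2}$$

The $e_\nu$ span the same $\mathbb Z[k^{\pm1}]$-module as the vectors (1). Taken over all orbits, they form a basis of $V$.

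**Lemma 1.** For each $\nu\in\mathbb Z^r$, the joint eigenspace with eigenvalues $y(\nu)$ is spanned by a vector $F_\nu\in e_\nu+\operatorname{span}\{e_{\nu'}:\operatorname{inv}\nu'<\operatorname{inv}\nu\}$. For all $i\in\mathbb Z$:

(a) $F_{\pi\nu}=\Pi F_\nu$.

(b) If $\nu_i<\nu_{i+1}$, then $F_\nu=\big(T_i+\frac{k^{-1}-k}{1-\gamma}\big)F_{s_i\nu}$, where $\gamma=y_i(\nu)/y_{i+1}(\nu)$.

(c) If $\nu_i=\nu_{i+1}$, then $U_iF_\nu=F_\nu$.

*Proof.* Applying the factors of $Y_i$ one at a time gives

$$Y_ix^\lambda=q^{-\lambda_i}z_{\lambda_i}^{-1}\prod_{j>i}G_{\lambda_i-\lambda_j}\prod_{j<i}G_{\lambda_j-\lambda_i}^{-1}\,x^\lambda=y_i(\lambda)x^\lambda .$$

We have $\Phi=\Pi Y_r$, $y_i(\pi\nu)=y_{i-1}(\nu)$ and $y_{i+r}=q^ny_i$. By (I2), $\Pi$ maps the eigenspace for $y(\nu)$ onto that for $y(\pi\nu)$. This constructs $F_\nu=e_\nu$ for the weakly decreasing sequences $\nu=\pi^d\lambda$. Conjugation by $\Pi$ also extends (I1) to all $i\in\mathbb Z$.

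If $\nu_i\ne\nu_{i+1}$, then $s_i$ preserves the relative order of equal entries, so $y(s_i\nu)=s_iy(\nu)$. By (2) and induction on $\operatorname{inv}\nu$, the formula in (b) produces eigenvectors of the stated triangular form. They form a basis of $V$. Their eigenvalues are distinct, since $y_i(\nu)$ has $q$-degree $-\nu_i$. This gives the first assertion, (a) and (b).

If $\nu_i=\nu_{i+1}$, then $y_{i+1}=y_i/t$, and the operator in (I1) is $T_i-k$. The tuple $s_iy(\nu)$ differs from $y(\nu)$ but has the same $q$-degrees, so it is not in the spectrum. This proves (c). ∎

By (c), the vector $U_wF_\nu$ does not change when the values of $w$ are permuted within a run of equal adjacent entries of $\nu$.

**Lemma 2.** Let $c=w(1)$ and $w'=(w(2),\dots,w(r),c)$ in one-line notation. Then $U_w\Pi=k^{r+1-2c}X_cU_{w'}$.

*Proof.* Write $T_w=T_{c-1}\cdots T_1T_v$ with $v(1)=1$. Then $T_v\Pi=\Pi T_{v'}$, where $v'$ is obtained by lowering every index in a reduced word of $v$ by one. Also $T_{c-1}\cdots T_1X_1=X_cT_{c-1}^{-1}\cdots T_1^{-1}$. Hence $T_w\Pi=X_cT_c\cdots T_{r-1}T_{v'}=X_cT_{w'}$. Finally, $\ell(w')-\ell(w)=r+1-2c$. ∎

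## 3. Moving an entry across a block

For $n=1$, the next lemma is the computation behind the compression in [Le, GR] and the jump lemmas in [CGL].

**Lemma 3.** Let $a>b$ and $m\ge1$. Suppose $\nu'$ arises from $\nu$ by replacing consecutive entries, within positions $1,\dots,r$, in one of the following ways:

$$\text{(i) } b^ma\to ab^m,\qquad\qquad\text{(ii) } ba^m\to a^mb.$$

Let $i,i+1$ be the positions of the adjacent pair $ba$ in this block, and put $\gamma=y_i(\nu)/y_{i+1}(\nu)$. Then

$$(1-\gamma)F_\nu\in H[\gamma]\,F_{\nu'}. \tag{3}$$

In case (i), let $c_0<\dots<c_m$ be the values of $w\in S_r$ on the block, and let $c_s$ be its value at the last position of the block. Let $w_l$ agree with $w$ off the block and take the value $c_l$ at its first position. Then

$$U_wF_\nu=k^{-m}\sum_{l=0}^mt^l\,\phi_\gamma(c_l,c_s)\,U_{w_l}F_{\nu'}. \tag{4}$$

*Proof.* In case (i), number the positions of the block $1,\dots,m+1$. Put $f_l=U_l\cdots U_1F_{\nu'}$. The vector $f_0=F_{\nu'}$ is fixed by $U_2,\dots,U_m$. The braid and quadratic relations give

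$$U_lf_{l-1}=f_l,\qquad U_lf_l=(1-t^{-1})f_l+t^{-1}f_{l-1},\qquad U_lf_j=f_j\quad(j\ne l-1,l). \tag{5}$$

Put $\beta_l=(1-t)/(1-\gamma t^{m-l})$ and $\beta=\beta_m$. Lemma 1(b) gives

$$F_\nu=k^m(U_m+\beta_m/t)\cdots(U_1+\beta_1/t)f_0 .$$

We have $\beta_{l-1}(t+\beta_l)=\beta_l$. By induction, the $l$ rightmost factors therefore send $f_0$ to $f_l+\beta_l\sum_{j<l}t^{j-l}f_j$. Thus

$$F_\nu=k^m\big((1-\beta)f_m+\beta t^{-m}S\big),\qquad S=\sum_{l=0}^mt^lf_l .$$

This proves (3) in case (i). In case (ii), number the positions from right to left. The successive eigenvalue ratios are again $\gamma t^{m-l}$, so the same computation applies.

For (4), let $w_*$ agree with $w$ off the block and be increasing on it. By Lemma 1(c) we may take $w=w_*s_{s+1}\cdots s_m$ and $w_l=w_*s_l\cdots s_1$. Lengths add in both products. By (5), every $U_l$ fixes $S$, and

$$U_{s+1}\cdots U_mf_m=t^{s-m}f_s+(1-t^{-1})\sum_{l>s}t^{l-m}f_l .$$

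So $U_wF_\nu$ is a combination of the vectors $U_{w_*}f_l=U_{w_l}F_{\nu'}$, with coefficients $k^{-m}t^l$ times

- $\beta$, if $l<s$;
- $1$, if $l=s$;
- $\beta+(1-\beta)(1-t^{-1})=t^{-1}\gamma\beta$, if $l>s$. ∎

## 4. Proof of Theorem A

We reduce $\mu$ to $\lambda$ by rotations and one block move for each box.

**The sweep.** Think of $U_wF_\nu$ as a list of $r$ entries, where entry $i$ has *value* $\nu_i$ and carries the *letter* $w(i)$. We keep the values in the form

$$\big(\underbrace{n-1,\dots,n-1}_{\text{urn }n-1},\ \dots,\ \underbrace{0,\dots,0}_{\text{urn }0}\ \big|\ \text{queue}\big).$$

Initially all urns are empty and the queue is $\mu$. Take the first entry of the queue, with value $v\ge0$. Move it left across urns $0,1,\dots,\min(v,n)-1$ in turn, using (4). Crossing an empty urn does nothing, which is (4) with $m=0$.

- If $v<n$, the entry now stands next to urn $v$ and joins it.
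- If $v\ge n$, the entry is now in position $1$. Lemmas 1(a) and 2 send it to the back of the queue, with value $v-n$ and the same letter $c$. This *rotation* produces the factor $k^{r+1-2c}X_c$.

Repeat until the queue is empty. The list of values is then $\lambda$.

The entry that started in position $i$ makes exactly $\mu_i$ crossings, and the $h$-th is across urn $\overline{h-1}$. In a given term of the resulting expansion, let $\sigma(i,h)$ be the letter it carries after $h$ crossings.

**The terms are the $n$-admissible fillings.** Each cell $(i,h)$ corresponds to one event. The entry from position $i$ arrives at urn $\bar h$ and deposits the letter $\sigma(i,h)$. If $h<\mu_i$, it then withdraws any one letter $\sigma(i,h+1)$ from that urn, possibly the same one.

The queue is processed in rounds, each from left to right, and the event $(i,h)$ occurs in round $\lfloor h/n\rfloor$. Hence the events at each urn occur in reading order, and the events of each column occur from bottom to top. An event affects only its own urn and its own column. We therefore get the same outcomes, with the same available letters at each withdrawal, by performing all events in reading order.

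In that order, consider the moment when $\sigma(u)$ is withdrawn, where $u=(i,h)$. A letter is in the urn exactly when its latest occurrence weakly precedes $u^-$ and lies in a row congruent to $h-1$. So the available letters form $A_\sigma(u)$, and the terms are indexed by the $n$-admissible fillings.

The size of this urn before the deposit is the number of column tops that precede $u^-$ in rows congruent to $h-1$. This is $\rho(i,h-1)=m(u)$. Thus $|A_\sigma(u)|=m(u)+1$, which gives the number of fillings. The crossing lowers $\operatorname{inv}$ by $m(u)$, so $\operatorname{inv}\mu=\sum_um(u)$. This gives the number of alcove walks.

**The weights.** At the crossing for $u=(i,h)$, the moving value is $a=\mu_i-dn$ and the urn value is $b=h-1-dn$, for some $d$. Our moves preserve the order of equal values in the extended sequence. So the moving entry still has $\rho(i,\mu_i)$ equal values to its left.

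If the urn is nonempty, its last entry has $m(u)-1$ equal values to its left, because all values in positions $\le0$ are at least $n$. The ratio in Lemma 3 is therefore

$$t^{\rho(i,\mu_i)+1-m(u)}\,\xi(a)/\xi(b)=\gamma(u).$$

Hence the coefficients from (4) multiply to $k^{-\operatorname{inv}\mu}\operatorname{wt}(\sigma)$.

**The monomials.** Let $\kappa=\kappa(\sigma)$. A letter $c$ is rotated once for each box containing it in a row divisible by $n$. By admissibility this happens $\beta_c=\lfloor\kappa_c/n\rfloor$ times, and $c$ ends in urn $\bar\kappa_c$. We have

$$\sum_c(r+1-2c)\beta_c=\sum_{i<j}(\beta_i-\beta_j),\qquad \Big\lfloor\frac{\kappa_i-\kappa_j}n\Big\rfloor=\beta_i-\beta_j-[\bar\kappa_i<\bar\kappa_j],$$

where $[\,\cdot\,]$ is $1$ for a true statement and $0$ otherwise. By (1), the rotation factors and the final vector together give $g(\kappa)x^\kappa$. Thus

$$U_wF_\mu=k^{-\operatorname{inv}\mu}\sum_\sigma\operatorname{wt}(\sigma)\,g(\kappa(\sigma))\,x^{\kappa(\sigma)}. \tag{6}$$

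**The normalization.** Let $w$ be the identity and suppose $\kappa(\sigma)=\mu$. The row numbers of all boxes sum to $\sum_c\binom{\mu_c+1}2$, and the letter $c$ occupies $\mu_c$ distinct positive rows. So it occupies exactly the rows $1,\dots,\mu_c$.

By the non-attacking condition, the column of $c$ weakly increases upwards from the basement. Thus $\sigma(i,h)\le i$ for every box. Both sides sum to $\sum_cc\mu_c$ over all boxes, so $\sigma(i,h)=i$.

This filling is admissible. In it, the letters of $A_\sigma(j,h)$ smaller than $j$ are the $i<j$ with $\mu_i\le h-1$ and $\mu_i\equiv h-1\pmod n$. Its weight is therefore $t^{e(\mu)}$, and

$$F_\mu=k^{-\operatorname{inv}\mu}\,t^{e(\mu)}g(\mu)\,E_\mu. \tag{7}$$

Equations (6) and (7) prove Theorem A. ∎

## 5. Exact pole orders

By (1), (7) and the invertibility of $U_w$ in $H$, it suffices to prove Theorem B for the coordinates of $F_\mu$ in the basis $(e_\nu)$. By Lemma 1(b) and (2), these depend only on $k$ and $\xi$.

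We may therefore take $\xi(a)=q^a\eta_{\bar a}$, with indeterminates $\eta_0,\dots,\eta_{n-1}$, and work over

$$R=\mathbb Z[q^{\pm1},k^{\pm1},\eta_0^{\pm1},\dots,\eta_{n-1}^{\pm1}].$$

The original setting is recovered by substituting $\eta_a=z_a/\prod_jG_{a-\mu_j}$. In part 2 of the theorem, this is an extension of scalars followed by a rescaling of the variables.

Now allow any $\mu\in\mathbb Z^r$. For integers $a>b$, let $W_{ab}(\mu)$ be the finite subword of the extended sequence formed by the values $a$ and $b$. Draw it as a path from height $0$, with $a$ an up step and $b$ a down step. The *level* of an $a$ is the height at its end. For the $a$ in position $i$ this is $\rho(i,a)+1-\rho(i,b)$.

Call an $a$ *essential* if the path has been at least as high before. If the maximum height is $M$, the inessential $a$'s have levels $1,\dots,M$, once each. Let $\varepsilon_s(W)$ be the number of essential $a$'s of level $s$, and put $\gamma_{abs}=t^s\xi(a)/\xi(b)$. Then

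$$D_\mu=\prod_{(a,b)}\prod_s(1-\gamma_{abs})^{\varepsilon_s(W_{ab}(\mu))}, \tag{8}$$

where the pairs $a>b$ are taken modulo simultaneous translation by $n$.

To see this for $\mu\ge0$, translate an essential $a$ to a position $i\in\{1,\dots,r\}$. Some $b$ lies to its left, so $b\ge0$, and $(i,b+1)$ is an essential box with $\gamma(i,b+1)=\gamma_{abs}$. Each essential box arises exactly once. For general $\mu$, we take (8) as the definition of $D_\mu$.

**Proposition 4.** Let $a>b$ with $a\not\equiv b\pmod n$. Then $P=1-\gamma_{abs}$ is prime in $R$, and the maximal order of a pole along $P$ among the coordinates of $F_\mu$ is $\varepsilon_s(W_{ab}(\mu))$.

The lower bound below is the Gindikin–Karpelevich argument familiar from degenerate principal series; compare [Hs, §6].

*Proof.* The monomial $\gamma_{abs}$ can replace $\eta_{\bar a}$ as a Laurent variable of $R$. So $P$ is prime, and for a monomial $\gamma$ it divides $1-\gamma$ only when $\gamma$ is a power of $\gamma_{abs}$. Compare the exponents of $q$ and of the $\eta$'s. For $a'>b'$, we find that $1-\gamma_{a'b's'}$ is a unit of the local ring $\mathcal O=R_{(P)}$ unless $s'=s$ and $(a',b')$ is a translate of $(a,b)$ by a multiple of $n$.

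Write $W=W_{ab}(\mu)$, and let $\delta(\mu)\ge0$ be the pole order. The ratio in Lemma 1(b), for an adjacent pair $b'a'$, is $\gamma_{a'b's'}$, where $s'$ is the level of that $a'$. Call the swap *critical* if $(a',b')$ is such a translate of $(a,b)$. A critical swap exchanges one adjacent pair $b,a$ in $W$. Other swaps leave $W$ unchanged.

*Lower bound.* Define a linear form by $\chi(e_\nu)=k^{\operatorname{inv}\nu}$. By (2), $\chi(T_iv)=k\chi(v)$. Sorting $\mu$ by Lemma 1(b) gives

$$\chi(F_\mu)=\prod_{\text{swaps}}k^{-1}\frac{1-t\gamma}{1-\gamma}.$$

Noncritical swaps contribute units of $\mathcal O$. A critical swap raises the level of one $a$ from $s'$ to $s'+1$, and contributes $k^{-1}(1-\gamma_{a,b,s'+1})/(1-\gamma_{abs'})$. These factors telescope. If $W$ has $p$ letters $a$, the pole order of $\chi(F_\mu)$ is

$$\#\{a\text{'s of level }s\text{ in }W\}-[1\le s\le p].$$

If $\varepsilon_s(W)>0$, then $s\le M\le p$, and this number equals $\varepsilon_s(W)$. Hence $\delta(\mu)\ge\varepsilon_s(W)$.

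*Reduction to a consecutive word.* The operator in Lemma 1(b) satisfies a quadratic equation with roots

$$k^{-1}\frac{1-t\gamma}{1-\gamma}\qquad\text{and}\qquad-k\,\frac{1-t^{-1}\gamma}{1-\gamma}.$$

For a noncritical swap both are units, so the operator is invertible over $\mathcal O$. Thus noncritical swaps preserve $\delta$. So does $\pi$.

Let $i_1<\dots<i_L$ be the positions of the letters of $W$. They are distinct modulo $r$, because $a\not\equiv b\pmod n$. Choose $v\in\widehat S_r$ with $v(i_j)=j$ for all $j$. A reduced word for $v$ exchanges only pairs of entries that $v$ inverts, so it performs no critical swap. Replacing $\mu$ by $v\mu$, we may assume that $W$ occupies positions $1,\dots,L$.

*Upper bound.* Induct on the number of pairs in $W$ with a $b$ before an $a$. If there are none, sorting $\mu$ uses no critical swap, so $\delta(\mu)=0$.

Otherwise cut $W=W_1W_2$ at a point of maximum height $M$. Then $W_1$ is empty or ends in $a$, and $W_2$ is empty or begins with $b$. Either $W_2$ contains an $a$ or $W_1$ contains a $b$. So, for some $m\ge1$, either $W_2$ begins with $b^ma$ or $W_1$ ends with $ba^m$.

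Apply the corresponding move of Lemma 3, obtaining $\mu'$ and $W'$. In both cases the ratio in that lemma is $\gamma_{abs_0}$ with $s_0=M-m+1$. By (3),

$$\delta(\mu)\le\delta(\mu')+[s=s_0].$$

In both cases the multiset of levels changes by replacing one $s_0$ with $M+1$, and the maximum height becomes $M+1$. Hence $\varepsilon_s(W)=\varepsilon_s(W')+[s=s_0]$. Induction gives $\delta(\mu)\le\varepsilon_s(W)$. ∎

**Proof of Theorem B(2).** Every denominator produced by Lemma 1(b) has the form $1-\gamma_{abs}$. Those with $a\equiv b\pmod n$ do not involve the $\eta$'s, so they are units in the ring of part 2. The others are pairwise non-associate primes for distinct classes $(a,b,s)$, and Proposition 4 gives their exact multiplicities. Comparing with (8) gives $D_\mu^\circ$. ∎

## 6. Cyclic covers and the proof of Theorem B(1)

Proposition 4 says nothing about pairs $a\equiv b\pmod n$, and for $n=1$ all pairs are of this kind. We handle them by enlarging the period and then descending modulo primes.

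**The cover.** Let $N$ be a prime with $Nn>\max_{1\le i\le r}\mu_i-\min_{1\le i\le r}\mu_i$. The extended sequence satisfies $\mu_{i+Nr}=\mu_i-Nn$. So it also defines a vector $\widetilde F_\mu$ for the parameters $(Nr,Nn)$, with indeterminates $\tilde\eta_0,\dots,\tilde\eta_{Nn-1}$.

Whenever $i<j$ and $\mu_i<\mu_j$, we have $0<\mu_j-\mu_i<Nn$. Hence Proposition 4 applies to every denominator of $\widetilde F_\mu$. By unique factorization, the coordinates of $\widetilde D_\mu\widetilde F_\mu$ are Laurent polynomials over $\mathbb Z$.

Specialize $\tilde\eta_a\mapsto\eta_{\bar a}$. No denominator vanishes, since each $\gamma_{abs}$ has positive $q$-degree. By (8), $\widetilde D_\mu$ becomes $D_\mu^N$. Let $\tilde c_\nu$ be the specialized coordinates of $\widetilde F_\mu$, and let $c_\nu$ be the coordinates of $F_\mu$. We have shown that

$$D_\mu^N\,\tilde c_\nu\in R. \tag{9}$$

**A congruence.** Fix a sequence of swaps sorting $\mu$ to a weakly decreasing sequence $\mu^+$. Then

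$$F_\mu=B_1\cdots B_\ell\,e_{\mu^+},$$

where each factor has the form $B=T_i+\theta$ of Lemma 1(b). Let $\Delta$ be the product of their $\ell$ denominators, and put $\mathcal A=R[1/\Delta]$.

In the cover, $s_i$ is the product of the $N$ commuting simple reflections $s_{i+dr}$, with $d \bmod N$. After specialization, their constants in Lemma 1(b) all equal $\theta$. So the specialized vector is

$$\widetilde B_1\cdots\widetilde B_\ell\,e_{\mu^+},\qquad \widetilde B=\prod_{d \bmod N}(T_{i+dr}+\theta).$$

The group $\mathbb Z/N$ acts on the sequences of the cover, with generator $(\nu_i)\mapsto(\nu_{i+r}+n)$. Its fixed points are the sequences for $(r,n)$.

By (2), each matrix entry of $\widetilde B$ is a product of $N$ local factors, one for each pair of positions. These entries are invariant under $\mathbb Z/N$. Between two fixed sequences, the entry is the $N$-th power of the corresponding entry of $B$.

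Expand $\tilde c_\nu$, for a fixed sequence $\nu$, as a sum over chains of sequences from $\mu^+$ to $\nu$. Chains not fixed by $\mathbb Z/N$ fall into orbits of size $N$ with equal weights. Fixed chains contribute the $N$-th powers of the terms of $c_\nu$. Since $N$ is prime,

$$\tilde c_\nu\equiv c_\nu^N\pmod{N\mathcal A}. \tag{10}$$

**Descent.** By (9) and (10), the image of $D_\mu c_\nu$ in $(R/NR)[1/\Delta]$ has its $N$-th power in $R/NR$. This ring is a Laurent polynomial ring over $\mathbb F_N$, so it is integrally closed. The image of $D_\mu c_\nu$ therefore lies in $R/NR$.

Write $D_\mu c_\nu=Q/\Delta$ with $Q\in R$. Both $Q$ and $\Delta$ are independent of $N$. We have shown that the class of $Q$ in $R/\Delta R$ is divisible by every sufficiently large prime.

As a polynomial in $q$, $\Delta$ has constant term $1$ and a unit as leading coefficient. Hence $R/\Delta R$ is a free abelian group, and the class of $Q$ is zero. Thus $D_\mu c_\nu\in R$, which proves Theorem B(1). ∎
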